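\documentclass[amssymb,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\one{\mathbf{1}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\eq#1{Eq.~\eqref{eq:#1}}
\def\sec#1{Sec.~\ref{sec:#1}}

\begin{document}

\title{Robust self-correction in Wegner's 3D Ising lattice gauge theory up to the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wegner's three-dimensional Ising gauge theory is a classical self-correcting memory that does not depend on any exact symmetry. Existing proofs of its stability use Peierls estimates and convergent expansions, which stop short of the phase transitions. We prove that its memory time is exponential in the linear size, under every sufficiently weak perturbation of the Hamiltonian, at all temperatures below the true critical temperature $T_c$. The perturbation may be frustrated, break all symmetries, and couple spins at any distance. The same stability holds in a magnetic field $B$ whenever $T\le T_c$ and $0<|B|\le h_cT$, where $h_c$ is the critical coupling of the three-dimensional Ising model. It follows that a small field extends self-correction to temperatures strictly above $T_c$. The boundaries of the proven region lie within about 2\% of the published numerical boundaries of the topological phase.
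\end{abstract}

\maketitle

\section{Introduction and motivation}

A memory is self-correcting when contact with a heat bath is enough to preserve its content for a time that grows with its size. It is robust when this remains true after any weak change of its Hamiltonian. Robustness is a demanding condition. A ferromagnet fails it, because an arbitrarily weak field favors one of the two magnetized states by an extensive amount.

Poulin, Melko and Hastings \cite{PMH} proposed that Wegner's Ising gauge theory \cite{W71} meets this condition. The information is held in Wilson loops that wind around a three-dimensional torus, as in the classical sector of the toric code \cite{DKLP}. Their simulations, at plaquette coupling $J$ and in a field $B$, indicate self-correction up to the confinement temperature $T_c\approx1.31J$. They are also consistent with the critical field $B\approx 0.225\,T$ found in equilibrium studies \cite{TKPS}.

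Parts of this picture have since been proved. Stahl, Placke, Khemani and Li \cite{SPKL} established exponentially slow mixing in a uniform field, for small enough $B/T$ and $T/J$, and conjectured it for the whole deconfined phase. Thorngren \cite{T26} obtained stability against arbitrary weak local perturbations for $T<2J/\ln5\approx1.24J$, a threshold set by counting flux loops. He also estimated that fields with $\tanh(B/T)<1/5$ are tolerated as $T\to0$. In the other direction, Yin and Khemani \cite{YK} proved fast mixing in a field at sufficiently low temperature. Robust memories have also been obtained at low temperature in other models, including a classical one in two dimensions \cite{BDLT} and quantum ones \cite{LMF,MM}.

These results leave open whether robustness lasts as long as the order itself does. Here we show that it does at $B=0$: the memory is robust for every $T<T_c$. We also show that it is robust for every $T\le T_c$ and $0<|B|\le h_cT$, where $h_c\approx0.22165$ \cite{FXL} is the critical coupling of the Ising model on the cubic lattice. Both constants are exact critical values of the model. Neither the field nor the distance from $T_c$ plays the role of an expansion parameter. No assumption on the decay of correlations is made, in contrast with general arguments that carry a memory across a phase \cite{MKS}.

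The tool that reaches a critical point is comparison with a subcritical random-cluster model, whose transition is sharp \cite{ABF,DRT}. The unperturbed gauge theory in a field has such a representation, the coupled plaquette percolation of Eldridge, Forsstr\"om and Schweinhart \cite{EFS}, which builds on Ref.~\cite{ES}. The difficulty is that comparison inequalities need ferromagnetic couplings, and a generic perturbation is not ferromagnetic. We overcome this in two ways. At zero field, we isolate the clusters that do not feel the perturbation. At nonzero field, we show that the field absorbs the perturbation into a representation with positive weights.

Section~\ref{sec:clusters} collects what we need about random clusters. Section~\ref{sec:model} defines the model and its read-out and states the theorem. The proof is given in \sec{zero} for zero field and in \sec{field} for nonzero field. Section~\ref{sec:diagram} compares the result with the known phase diagram, and we close with the questions that remain.

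\section{Subcritical clusters}
\label{sec:clusters}

It helps to see why counting stops short. A flux line of length $n$ has Boltzmann weight $e^{-2Jn/T}$, and at most about $5^n$ such lines pass through a point. This gives the threshold $2J/\ln5$. The count ignores the constraints that a long line imposes on itself and on the other lines. The random-cluster model retains them.

Let $\omega$ be a set of edges of the periodic $L\times L\times L$ cubic lattice. Its \emph{clusters} are its connected components, and $k(\omega)$ is their number, isolated vertices included. The random-cluster measure of the Ising model is
\begin{equation}
\phi_v(\omega)\propto v^{|\omega|}\,2^{k(\omega)} .
\end{equation}
Given all other edges, an edge is present with probability
\begin{equation}
\frac{v}{q+v},\qquad
q=\begin{cases}1&\text{if its endpoints are connected,}\\ 2&\text{otherwise,}\end{cases}
\label{eq:cond}
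\end{equation}
where connections use only the other edges. The critical point is $v_c=e^{2h_c}-1$. We use three published facts.

(R1) Suppose that a random edge set has full support and that its single-edge conditional probabilities are at most those in \eq{cond}. Then it is stochastically dominated by $\phi_v$. This is Holley's criterion \cite{GHM,G06}.

(R2) The measure $\phi_v$, conditioned on $\omega$ lying within a fixed set of edges, is dominated by $\phi_v$. This follows from the FKG inequality \cite{G06}.

(R3) For $v<v_c$ there is $\alpha>0$ such that a vertex is connected to graph distance $\ell$ with probability at most $e^{-\alpha\ell}$, whatever the state of the edges outside the ball of radius $\ell<L/4$ around it. This is Theorem~1.2 of Ref.~\cite{DRT}, which treats wired boundary conditions, together with the maximality of those conditions \cite{G06}.

Call a cluster \emph{large} if it has more than $L/4$ vertices. Let $Y(\omega)$ be the total number of vertices in large clusters. It is an increasing function of $\omega$, and it is either zero or greater than $L/4$. A standard coarse-graining controls its tail.

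\begin{lemma}
\label{lem:tail}
For $v<v_c$ there is $b>0$ such that $\phi_v(Y\ge n)\le e^{-bn}$ for all $n\ge1$ and all sufficiently large $L$.
\end{lemma}

\begin{proof}
Cut the torus into a grid of blocks with between $\ell$ and $2\ell$ vertices per side. Call a block bad if one of its vertices is connected to distance $\ell$. This event depends only on the $3\times3\times3$ array of blocks centered on it. By (R3), its probability given all edges outside the array is at most $p=8\ell^3e^{-\alpha\ell}$. Any $m$ blocks include at least $m/125$ whose arrays are disjoint, so all $m$ are bad with probability at most $p^{m/125}$. Fix $\ell$ so that $144\,p^{1/125}\le1/3$.

For $L/4>(2\ell+1)^3$, every block that meets a large cluster is bad. There are at least $Y/(8\ell^3)$ such blocks, and each connected component of them has at least $L/(32\ell^3)$ members. There are at most $L^336^j$ connected sets of $j$ blocks, as one sees by walking around a spanning tree. This is at most $72^j$ when $j\ge L/(32\ell^3)$ and $L$ is large. Summing over the at most $2^m$ ways of splitting $m$ into component sizes leaves at most $144^m$ possible sets of $m$ blocks. Hence
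\[
\phi_v(Y\ge n)\le\sum_{m\ge n/(8\ell^3)}3^{-m}\le 2^{-n/(8\ell^3)} .\qedhere
\]
\end{proof}

\section{Model}
\label{sec:model}

Spins $\sigma_e=\pm1$ occupy the set $\Lambda$ of edges of the periodic $L\times L\times L$ lattice. Writing $A_P$ for the product of the four spins around a plaquette $P$, we take
\begin{equation}
H=-J\sum_PA_P-B\sum_e\sigma_e+V,\qquad V=\sum_XV_X ,
\label{eq:H}
\end{equation}
with $J>0$. Here $X$ runs over the nonempty sets of edges, and $V_X$ is any real function of the spins in $X$. We measure the perturbation by
\begin{equation}
\|V\|_\lambda=\max_e\sum_{X\ni e}\lambda^{|X|}\,\|V_X\| ,
\end{equation}
where $\|V_X\|$ is the maximum of $|V_X|$. The sets $X$ need not be connected or of bounded diameter. The perturbations of Ref.~\cite{PMH} have a fixed range, so for any $\lambda$ their norm is small once their amplitude is.

Let $\mu\propto e^{-H/T}$ be the Gibbs measure, and set
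\begin{equation}
K=J/T,\qquad h=B/T,\qquad U=V/T .
\end{equation}
By Wegner's duality \cite{W71}, the transition at $B=V=0$ occurs at $T_c=J/K_c$, where $e^{-2K_c}=\tanh h_c$. Equivalently,
\begin{equation}
\frac{2}{e^{2K_c}-1}=v_c .
\label{eq:dual}
\end{equation}

\subsection{Observables}

We identify plaquettes with edges of the dual lattice, and spins with its faces. Clusters of plaquettes always refer to the dual lattice. The \emph{flux} $\Gamma(\sigma)=\{P:A_P=-1\}$ is the boundary, modulo 2, of the down spins. It is an even subgraph, meaning that every vertex has even degree. An even subgraph is the flux of some configuration exactly when it is trivial in the homology group $\mathbb Z_2^3$ of the torus.

Configurations form a group under sitewise multiplication, and fluxes add modulo 2. A configuration with no flux is \emph{flat}. For a flat $\tau$, let $W(\tau)\in\{\pm1\}^3$ be the products of the spins along straight loops in the three directions. These do not depend on the position of the loops, and all eight values occur. They are unchanged by gauge transformations, which flip the six spins at each of a set of vertices.

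A \emph{box} is a product of three arcs. The box of a cluster that is not large is the product of its three projections. Two elementary facts will be used repeatedly.

(G1) If the product of $\tau$ around every simple loop of an edge set $\eta$ is $+1$, then a gauge transformation makes $\tau=+1$ on $\eta$. One constructs it along a spanning forest. In particular, if $\eta$ has no simple loop of length $L$ or more, its loops are contractible, and for each $a\in\{\pm1\}^3$ some flat $\tau$ has $W(\tau)=a$ and equals $+1$ on $\eta$.

(G2) A flat configuration whose down spins lie in a box with sides at most $3L/4$ has $W=(1,1,1)$, since the straight loops can be chosen to miss the box.

We read the memory with the cluster decoder of Refs.~\cite{SPKL,T26}. If $\Gamma(\sigma)$ has a large cluster, we call $\sigma$ unreadable and set $D(\sigma)=\bot$. Otherwise we choose, for each cluster, a \emph{filling}: a configuration with that flux whose down spins lie in the box of the cluster. Multiplying $\sigma$ by all the fillings gives a flat configuration, and $D(\sigma)$ is its value of $W$. By (G2), the choice of fillings is irrelevant. The decoder runs in polynomial time and needs no knowledge of $T$, $B$ or $V$.

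\begin{lemma}
\label{lem:decoder}
(a) If a set of plaquettes $\omega$ has no large cluster, then $D(\sigma\tau)=D(\sigma)D(\tau)$ whenever $\Gamma(\sigma)$ and $\Gamma(\tau)$ are contained in $\omega$.

(b) Two readable configurations that differ only within a cube of side $L/4$ have the same value of $D$.
\end{lemma}

\begin{proof}
(a) By (G2), we obtain the same value of $D$ if all the flux in a cluster of $\omega$ is filled at once, anywhere in the box of that cluster. With this rule, the product of fillings for $\sigma$ and $\tau$ is a filling for $\sigma\tau$.

(b) The flux clusters that do not touch the cube are common to both configurations, and we fill them identically. The other clusters lie, with their boxes, in the concentric cube of side $3L/4$. The two resulting flat configurations differ only in that cube, and (G2) applies.
\end{proof}

\subsection{Self-correction}

\begin{theorem}
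Suppose that $0<T\le T_c$, that $|B|\le h_cT$, and that $(T,B)\ne(T_c,0)$. There are $\lambda>1$, $c>0$ and $L_0$, depending only on $K$ and $h$, such that for every $L\ge L_0$ and every $V$ with $\|V\|_\lambda\le T$,
\begin{align}
\mu(D=\bot)&\le e^{-cL},\label{eq:flux}\\
\left|\mu(D=a)-\tfrac18\right|&\le e^{-cL}\quad\text{for all }a\in\{\pm1\}^3 .\label{eq:sectors}
\end{align}
\end{theorem}

Equation~\eqref{eq:sectors} says that eight phases coexist with no fine-tuning. Equation~\eqref{eq:flux} says that a bottleneck separates them.

To turn this into a lifetime, call an \emph{update} any Markov transition that leaves $\mu$ invariant and changes spins only within some cube of side $L/4$. Metropolis spin flips and the gauge moves simulated in Ref.~\cite{PMH} are examples.

\begin{corollary}
Under the hypotheses of the theorem, prepare the system in the state $\mu(\,\cdot\,|D=a)$ and apply any sequence of $n$ updates. For large $L$, the decoder returns $a$ after every one of them with probability at least $1-9n\,e^{-cL}$.
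\end{corollary}

\begin{proof}
For large $L$, \eq{sectors} shows that the initial distribution is at most $9\mu$. Updates preserve this bound. By \eq{flux}, each later configuration is then unreadable with probability at most $9e^{-cL}$. If none is unreadable, Lemma~\ref{lem:decoder}(b) shows that $D$ never changes.
\end{proof}

A unit of physical time contains $O(L^3)$ updates, so three bits are stored for a time $e^{\Omega(L)}$.

Reversing all spins changes the sign of $B$, preserves $\|V\|_\lambda$, and only permutes the eight values of $D$. It therefore suffices to prove the theorem for $h\ge0$. We will obtain bounds that are exponentially small up to polynomial prefactors, which are absorbed by decreasing $c$. In both cases we expand the plaquette weight as
\begin{equation}
e^{K\sum_PA_P}\propto\sum_{\omega\supseteq\Gamma(\sigma)}u^{|\omega|},\qquad u=\frac1{e^{2K}-1},
\label{eq:omega}
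\end{equation}
which holds because $u/(1+u)=e^{-2K}$. By \eq{dual}, $K>K_c$ is equivalent to $2u<v_c$.

\section{Stability at zero field}
\label{sec:zero}

Let $h=0$ and $K>K_c$, and let $b$ be the constant of Lemma~\ref{lem:tail} for $v=2u$. Choose $\lambda\ge12e^2$ large enough that
\begin{equation}
\epsilon:=\sum_{n\ge4}(n+1)^3\Big(\frac{6e^2}{\lambda}\Big)^n\le\min\Big\{\frac12,\frac b{12}\Big\}.
\label{eq:eps}
\end{equation}

\subsection{Stability against perturbation}

Set $g_X=\exp(\|U_X\|-U_X)-1\ge0$, so that $e^{-U}\propto\prod_X(1+g_X)$. Expanding this product gives a probability measure on triples,
\begin{equation}
\Pr(\sigma,M,\omega)\propto u^{|\omega|}\,\one[\Gamma(\sigma)\subseteq\omega]\prod_{X\in M}g_X(\sigma),
\label{eq:joint0}
\end{equation}
whose spin marginal is $\mu$. Here $M$ is a family of edge sets. Let $\eta$ be their union. The last factor in \eq{joint0} depends only on the spins in $\eta$.

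Given $\sigma$ and $\omega$, the sets $X$ belong to $M$ independently, with probabilities $g_X/(1+g_X)\le2\|U_X\|$. If an edge set $\gamma$ is contained in $\eta$, the members of $M$ that meet $\gamma$ have total size at least $|\gamma|$. Markov's inequality and $\|U\|_\lambda\le1$ then give
\begin{align}
\Pr(\gamma\subseteq\eta\,|\,\sigma,\omega)
&\le\lambda^{-|\gamma|}\prod_{X\cap\gamma\ne\emptyset}\big(1+2\|U_X\|\lambda^{|X|}\big)\nonumber\\
&\le(e^2/\lambda)^{|\gamma|}.
\label{eq:marks}
\end{align}
There are at most $L^36^n$ simple loops of length $n$. Hence $\eta$ contains one of length $L$ or more with probability at most $2L^32^{-L}$.

Fix any $M$ for which there is no such loop. For each $a$, (G1) provides a flat $\tau$ with $W(\tau)=a$ that equals $+1$ on $\eta$. The map $\sigma\mapsto\sigma\tau$ preserves the weight \eqref{eq:joint0} and the flux, and it multiplies $D$ by $a$ on readable configurations. The eight values of $D$ are thus equally likely given $M$, and
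\begin{equation}
\left|\mu(D=a)-\tfrac18\right|\le\mu(D=\bot)+2L^32^{-L}.
\end{equation}
So \eq{sectors} will follow from \eq{flux}.

\subsection{Thermal stability}

Once gauge transformations are summed over, the perturbation acts only through the Wilson loops of $\eta$, as in the gauge averaging of Ref.~\cite{T26}. Our plan is to show that large clusters of $\omega$ avoid these loops at a small cost per vertex, and that clusters which avoid them are governed by the unperturbed model.

A simple loop $\gamma$ of length $n<L$ is contractible, and the product of its projections is a box with sides at most $n/2$. The product of the spins on $\gamma$ is a product of $A_P$ over some plaquettes of that box. To a loop of length $n\ge L$ we assign the whole torus as its box. In either case, at most $(n+1)^36^n$ loops of length $n$ have a given plaquette in their box.

Let $N$ be the set of plaquettes in the boxes of the simple loops of $\eta$. Let $\cE$ be the event that no large cluster of $\omega$ contains a plaquette of $N$, and write $Y=Y(\omega)$.

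\emph{The cost of avoiding $N$.} Fix $\sigma$ and $\omega$. The large clusters contain at most $3Y$ plaquettes. The event $\cE$ is the intersection of the events $\{\gamma\not\subseteq\eta\}$ over the loops $\gamma$ whose boxes contain one of these plaquettes. These are decreasing events in the independent variables $\one[X\in M]$, so they are positively correlated by Harris' inequality \cite{H60}. By Eqs.~\eqref{eq:eps} and \eqref{eq:marks}, the probabilities of their complements are each at most $1/2$ and sum to at most $3Y\epsilon$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$,
\begin{equation}
\Pr(\cE\,|\,\sigma,\omega)\ge e^{-6\epsilon Y}\ge e^{-bY/2}.
\end{equation}
Consequently,
\begin{equation}
\Pr(Y>0)\le\Ex\big[e^{bY/2}\,\one[Y>0]\,\one_\cE\big].
\label{eq:tilt}
\end{equation}

\emph{The clusters that avoid $N$.} Write $\omega=\omega_1\cup\omega_2$, where $\omega_1$ is the union of the clusters that contain a plaquette of $N$. Condition on $M$ and $\omega_1$. These determine whether $\cE$ holds, and we suppose that it does. Then $\omega_1$ has no large cluster and $Y=Y(\omega_2)$. The set $\omega_2$ ranges over all subsets of a fixed set $Q$, consisting of the plaquettes that are outside $N$ and share no dual vertex with $\omega_1$. If $\eta$ has a loop of length $L$ or more, then $Q$ is empty and there is no contribution to \eq{tilt}. So we may assume it has none.

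An even subgraph of $\omega$ splits uniquely into even subgraphs $\Gamma_1\subseteq\omega_1$ and $\Gamma_2\subseteq\omega_2$. The first is homologically trivial, because its clusters fit in boxes. Thus $\Gamma_1\cup\Gamma_2$ is a flux exactly when $\Gamma_2$ is the flux of some configuration $\tau$. Such a $\tau$ has no flux in $N$, so its product around every simple loop of $\eta$ is $+1$. By (G1) we may take $\tau=+1$ on $\eta$.

Multiplication by $\tau$ is then a bijection from the configurations with flux $\Gamma_1$ to those with flux $\Gamma_1\cup\Gamma_2$, and it preserves $\prod_{X\in M}g_X$. Summing \eq{joint0} over $\sigma$ therefore gives
\begin{equation}
\Pr(\omega_2\,|\,M,\omega_1)\propto u^{|\omega_2|}\,n_0(\omega_2),\qquad\omega_2\subseteq Q,
\end{equation}
where $n_0(\omega_2)$ is the number of homologically trivial even subgraphs of $\omega_2$. The perturbation now enters only through $Q$.

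The total number of even subgraphs of $\omega_2$ is $2^{|\omega_2|+k(\omega_2)-L^3}$. The trivial ones form the kernel of a homomorphism to $\mathbb Z_2^3$, so they make up a fraction between $1/8$ and $1$ of the total. The conditional law of $\omega_2$ is thus at most $8$ times the measure $\phi_{2u}$ conditioned to lie within $Q$. The function $e^{bY/2}\one[Y>0]$ is increasing. Combining \eq{tilt}, (R2) and Lemma~\ref{lem:tail}, we find
\begin{equation}
\Pr(Y>0)\le8\sum_{n>L/4}e^{bn/2}\,e^{-bn}.
\end{equation}
Since $\Gamma(\sigma)\subseteq\omega$, an unreadable $\sigma$ forces $Y>0$. This proves \eq{flux}, and with it the theorem at $h=0$.

\section{General stability}
\label{sec:field}

Now let $0<h\le h_c$ and $K\ge K_c$. A field of this size is too strong to be included in $U$. Its Wilson loops can be long and can link many flux clusters, so the preceding argument no longer applies. However, the field supplies a margin of positivity that was absent before.

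\subsection{Absorbing the perturbation}

\begin{lemma}
\label{lem:positive}
Let $h>0$, $0<\delta\le1/2$ and $\lambda\ge32\coth(h)/\delta$. If $\|U\|_\lambda\le2$, then
\begin{equation}
e^{h\sum_e(1+\sigma_e)-U(\sigma)}=\sum_{\eta\subseteq\Lambda}w(\eta)\,\one[\sigma=+1\text{ on }\eta],
\label{eq:positive}
\end{equation}
where every $w(\eta)$ is strictly positive and, for $e\notin\eta$,
\begin{equation}
\frac{w(\eta\cup e)}{w(\eta)}\le(e^{2h}-1)\,\frac{1+\delta}{1-\delta}.
\label{eq:ratio}
\end{equation}
\end{lemma}

The idea is to write $w(\eta)$ as a partition function for a signed product measure. We then show that it cannot vanish, using the inductive form \cite{D96} of the cluster expansion \cite{KP}.

\begin{proof}
Let $\sigma^S$ equal $+1$ on $S$ and $-1$ elsewhere. By M\"obius inversion, \eq{positive} holds with
\begin{align}
w(\eta)&=\sum_{S\subseteq\eta}(-1)^{|\eta\setminus S|}\,e^{2h|S|}\,e^{-U(\sigma^S)}\nonumber\\
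&=(e^{2h}-1)^{|\eta|}\,\nu_\eta(e^{-U}).
\end{align}
Here $\nu_\eta$ is a signed product measure. On an edge of $\eta$, it gives weight $e^{2h}/(e^{2h}-1)$ to $+1$ and weight $-1/(e^{2h}-1)$ to $-1$. On any other edge, it gives weight $1$ to $-1$. Each factor has total mass $1$ and total variation at most $\theta=\coth h$.

Put $f_X=e^{-U_X}-1$ and $y_X=(2\theta)^{|X|}\|f_X\|$. Since $\|U_X\|\le1$, we have $\|f_X\|\le2\|U_X\|$. For every edge $e$, it follows that
\begin{equation}
\sum_{X\ni e}y_X2^{|X|}\le\frac{16\,\theta}{\lambda}\le\frac\delta2\le\ln(1+\delta).
\label{eq:KP}
\end{equation}

Call a family $\cC$ of edge sets connected if its intersection graph is connected. We first show that
\begin{equation}
\sum_{\cC\text{ connected, covering }e}\ \prod_{X\in\cC}y_X\le\delta .
\label{eq:tree}
\end{equation}
Let $s_n$ be $1$ plus the maximum over $e$ of this sum, restricted to families with at most $n$ members. Then $s_0=1$. Removing from $\cC$ the members that contain $e$ leaves connected families with disjoint unions. Each of these can be assigned to its own edge in one of the removed members. Hence
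\[
s_{n+1}\le\max_e\prod_{X\ni e}\big(1+y_Xs_n^{|X|}\big).
\]
By \eq{KP}, $s_n\le2$ implies $s_{n+1}\le1+\delta$. This proves \eq{tree}.

Next, for $S\subseteq\Lambda$, define
\[
Z_\eta(S)=\nu_\eta\Big(\prod_{X\subseteq S}(1+f_X)\Big),
\]
so that $Z_\eta(\emptyset)=1$. We claim that $Z_\eta(S)>0$ and that, for $e\in S$,
\begin{equation}
|Z_\eta(S)-Z_\eta(S\setminus e)|\le\delta\,Z_\eta(S\setminus e).
\label{eq:ind}
\end{equation}
We use induction on $|S|$. Expand the product, and in each term single out the connected component $\cC$ that covers $e$, if there is one. With $C\subseteq S$ denoting the union of $\cC$, the product structure of $\nu_\eta$ gives
\[
Z_\eta(S)-Z_\eta(S\setminus e)=\sum_{\cC}\nu_\eta\Big(\prod_{X\in\cC}f_X\Big)\,Z_\eta(S\setminus C).
\]
The first factor has modulus at most $\theta^{|C|}\prod_{X\in\cC}\|f_X\|$. By the inductive hypothesis and $\delta\le1/2$, the second lies between $0$ and $2^{|C|}Z_\eta(S\setminus e)$. Since $|C|\le\sum_{X\in\cC}|X|$, \eq{tree} yields \eq{ind}, and positivity follows.

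Finally, $\nu_\eta(e^{-U})=Z_\eta(\Lambda)>0$. The quantity $Z_\eta(\Lambda\setminus e)$ does not involve the spin at $e$, so it equals $Z_{\eta\cup e}(\Lambda\setminus e)$. Applying \eq{ind} with $S=\Lambda$ to both $\eta$ and $\eta\cup e$ gives \eq{ratio}.
\end{proof}

We now fix the constants:
\begin{equation}
\begin{gathered}
\rho=2^{-13}e^{-8(K+1)},\qquad\delta=\rho/2,\\
\lambda=64\coth(h)/\rho,\qquad\kappa=1/(4\lambda^4).
\end{gathered}
\label{eq:constants}
\end{equation}
The lemma allows perturbations of either sign, and we use this freedom to strengthen the plaquette coupling. Put $K'=K+\kappa$ and $U'=U+\kappa\sum_PA_P$. Then
\begin{equation}
-H/T=K'\sum_PA_P+h\sum_e\sigma_e-U' .
\end{equation}
Each edge borders four plaquettes, so $\|U'\|_\lambda\le1+4\kappa\lambda^4=2$.

Apply Lemma~\ref{lem:positive} to $U'$, and apply \eq{omega} with $K'$ in place of $K$. From now on $u=1/(e^{2K'}-1)$. We have $2u<v_c$, even when $K=K_c$. The measure $\mu$ is the spin marginal of
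\begin{equation}
\Pr(\sigma,\eta,\omega)\propto w(\eta)\,u^{|\omega|}\,\one[\sigma\in G(\eta,\omega)],
\label{eq:joint}
\end{equation}
where
\begin{equation}
G(\eta,\omega)=\{\sigma:\ \sigma=+1\text{ on }\eta,\ \Gamma(\sigma)\subseteq\omega\}.
\end{equation}
When $U'=0$, this is the coupling of Ref.~\cite{EFS}. What matters for us is that $G(\eta,\omega)$ remains a \emph{group} in the presence of the perturbation. Given $\eta$ and $\omega$, the spins are uniform on this group. The pair $(\eta,\omega)$ has weight $w(\eta)u^{|\omega|}|G(\eta,\omega)|$.

\subsection{Confinement of flux}

Condition on $\eta$ and on the state in $\omega$ of every plaquette except $P$. The odds that $P\in\omega$ are
\[
u\,\frac{|G(\eta,\omega\cup P)|}{|G(\eta,\omega\setminus P)|}.
\]
The smaller group is the kernel of $\sigma\mapsto A_P$ in the larger one, so the ratio is $1$ or $2$. It can be $2$ only if some flux contained in $\omega\cup P$ passes through $P$. A flux is an even subgraph, so in that case the endpoints of $P$ are connected in $\omega\setminus P$.

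The odds are therefore at most $2u/q$, with $q$ as in \eq{cond}. By (R1), $\omega$ is dominated by $\phi_{2u}$. Lemma~\ref{lem:tail} then gives
\begin{equation}
\mu(D=\bot)\le\Pr\big(Y(\omega)>0\big)\le e^{-bL/4}
\label{eq:fluxfield}
\end{equation}
for some $b>0$ that does not depend on $V$. This proves \eq{flux}.

\subsection{Coexistence of the sectors}

To change sector, we need a membrane that avoids $\eta$. A direct comparison shows that $\eta$ is subcritical when $h<h_c$ and $\delta$ is small enough. To include $h=h_c$, we observe that a membrane may be punctured at an edge surrounded by $\omega$. Such edges can be discarded from $\eta$, which gives a strict gain in the spirit of Ref.~\cite{AG}.

The \emph{ring} of an edge is the set of four plaquettes that contain it. Given $(\sigma,\eta,\omega)$, form a set $R$ by selecting each edge whose ring lies in $\omega$ independently with probability $1/2$. Let $\xi=\eta\setminus R$.

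\begin{lemma}
\label{lem:xi}
The set $\xi$ is dominated by $\phi_v$ for some $v<v_c$ that depends only on $K$ and $h$.
\end{lemma}

\begin{proof}
Fix an edge $e$. Let $\cF$ record $\eta\setminus e$, $R\setminus e$, and the part of $\omega$ outside the ring of $e$. These data determine $\xi\setminus e$. Let $q=1$ if the endpoints of $e$ are connected in $\xi\setminus e$, and $q=2$ otherwise. Write $v'$ for the right-hand side of \eq{ratio}.

We first bound the probability that $e\in\eta$. Given $\omega$, the set $R$ is independent of $\eta$. Given $\cF$ and $\omega$, the odds that $e\in\eta$ are therefore at most
\[
v'\,\frac{|G(\eta\cup e,\omega)|}{|G(\eta\setminus e,\omega)|}.
\]
The ratio is at most $1$. If $q=2$, take the gauge transformation on the cluster in $\xi\setminus e$ of one endpoint of $e$. It is a flat configuration that equals $-1$ on $e$ and $+1$ on $\xi\setminus e$. Reset it to $+1$ on $R\setminus e$, which creates flux only in $\omega$. The result belongs to $G(\eta\setminus e,\omega)$ and equals $-1$ on $e$, so the ratio is $1/2$. Averaging over the ring gives
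\begin{equation}
\Pr(e\in\eta\,|\,\cF)\le\frac{v'}{q+v'}.
\label{eq:pin}
\end{equation}

We next bound the probability that $e\in R$. Given $\cF$ and $\eta$, the probability that $\omega$ meets the ring of $e$ in a set $S$ is proportional to
\[
u^{|S|}\,|G(\eta,\omega)|\;\Pr(R\setminus e\,|\,\omega).
\]
Replacing $S$ by the full ring cannot decrease $|G(\eta,\omega)|$. It affects the eligibility for $R$ of at most $12$ other edges and makes none of them ineligible. So it retains at least a fraction $2^{-12}$ of the last factor. Summing over $S$, the full ring has probability at least $2^{-12}[u/(1+u)]^4=2^{-12}e^{-8K'}$. Thus
\begin{equation}
\Pr(e\in R\,|\,\cF,\eta)\ge2^{-13}e^{-8K'}\ge\rho .
\label{eq:ring}
\end{equation}

Set $v=(1-\rho)v'$. Equations~\eqref{eq:pin} and \eqref{eq:ring} give
\[
\Pr(e\in\xi\,|\,\cF)\le\frac{(1-\rho)\,v'}{q+v'}\le\frac{v}{q+v}.
\]
The same bound holds given only $\xi\setminus e$. The law of $\xi$ has full support, so (R1) applies. Finally, $\delta=\rho/2$ gives $(1-\rho)(1+\delta)<1-\delta$, and hence $v<e^{2h}-1\le v_c$.
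\end{proof}

Condition on $(\eta,\omega,R)$, and suppose that neither $\omega$ nor $\xi$ has a large cluster. By Lemma~\ref{lem:decoder}(a), $D$ is a homomorphism from $G(\eta,\omega)$ to $\{\pm1\}^3$. We show that it is onto.

Given $a$, use (G1) to choose a flat $\tau$ with $W(\tau)=a$ that equals $+1$ on $\xi$. Reset $\tau$ to $+1$ on $R$. This multiplies it by single-spin flips, each of which has its flux in $\omega$ and has $D=(1,1,1)$. The result lies in $G(\eta,\omega)$, and by Lemma~\ref{lem:decoder}(a) it has $D=a$.

The spins are uniform on $G(\eta,\omega)$, so $D$ is exactly uniform under this conditioning. Therefore
\begin{equation}
\left|\mu(D=a)-\tfrac18\right|\le\Pr\big(Y(\omega)>0\big)+\Pr\big(Y(\xi)>0\big).
\end{equation}
The first term is exponentially small by \eq{fluxfield}, and the second by Lemmas~\ref{lem:tail} and \ref{lem:xi}. This proves \eq{sectors} and completes the proof of the theorem.

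\section{Phase diagram}
\label{sec:diagram}

\subsection{Comparison with earlier simulations}

In the $(K,h)$ plane, the theorem covers the rectangle $K\ge K_c\approx0.7614$, $|h|\le h_c\approx0.2217$, apart from the point $(K_c,0)$. That point is the confinement transition of the pure gauge theory. At $K=\infty$, the gauge theory in a field reduces to the Ising model with coupling $h$, so $(\infty,h_c)$ is the Higgs transition \cite{FS}. Neither side of the rectangle can therefore be moved outward as a whole without leaving the deconfined phase.

Published simulations find that the two transition lines bend slightly outward and meet near $(K,h)=(0.7525,0.226)$ \cite{TKPS,BPV}. Each side of the rectangle is thus within about 2\% of the corresponding line along its whole length.

At $B=0.2J$, the theorem gives robust self-correction for approximately $0.90J\le T\le1.31J$. The topological phase quoted in Ref.~\cite{PMH} for this field runs from $0.89J$ to about $1.31J$. The point $T=1.2J$, $B=0.2J$, at which that work fitted an exponential dependence on $L$, lies inside the proven window. The largest field in the rectangle is $h_cT_c\approx0.29J$.

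\subsection{Above the critical temperature?}

A change of $K$ or $h$ is itself an admissible perturbation. The conclusions of the theorem at $(K,h)$ therefore also hold at $(K+\Delta K,h+\Delta h)$ whenever
\begin{equation}
4\lambda^4|\Delta K|+\lambda|\Delta h|\le\tfrac12,\qquad\|U\|_\lambda\le\tfrac12 .
\end{equation}
Robust self-correction thus holds on an open set containing the rectangle with $(K_c,0)$ removed.

The constants in \eq{constants} make this quantitative. At $K=K_c$, $\lambda$ is a fixed multiple of $\coth h$. Hence there is an absolute constant $c_1>0$ such that the memory is robust for
\begin{equation}
K\ge K_c-c_1\tanh^4h,\qquad0<|h|\le h_c .
\end{equation}
The field breaks the gauge symmetry, yet it provably keeps the memory alive at temperatures where the pure gauge theory is already confining.

Likewise, at $h=h_c$, $\lambda$ is a fixed multiple of $e^{8K}$. So there is an absolute constant $c_2>0$ such that the memory is robust for
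\begin{equation}
|h|\le h_c+c_2\,e^{-8K},\qquad K>K_c .
\end{equation}
The two corrections scale as the weights of the shortest Wilson loop and of the shortest flux loop.

\section{Conclusion}

We have proved that Wegner's model stores three bits for an exponentially long time, under arbitrary weak perturbations, at every temperature below $T_c$ and in every field up to $h_cT$. In a nonzero field the result extends slightly past both limits. Throughout this region, the eight sectors have equal weight up to an exponentially small error. The only input about the critical point is the sharpness of the Ising transition.

Some questions remain open. Our region is not shown to fill the deconfined phase, so the conjecture of Ref.~\cite{SPKL} is still unproved in a thin margin along the two transition lines. We have also not shown that memory fails beyond those lines. As in the earlier proofs, the information is encoded in a thermal state restricted to one sector. Following the simulated protocol of Ref.~\cite{PMH}, which starts from a single ground state of the pure gauge theory, would require control of the initial transient. Finally, our perturbations are classical and static. It would be interesting to know whether a version of Lemma~\ref{lem:positive} can accommodate a weak transverse field.

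\begin{thebibliography}{99}

\bibitem{PMH}
{\sc D.~Poulin, R.~G. Melko, and M.~B. Hastings}, {\em Self-correction in Wegner's 3D Ising lattice gauge theory}, Phys. Rev. B, 99 (2019), p.~094103, arXiv:1812.03936.

\bibitem{W71}
{\sc F.~Wegner}, {\em Duality in generalized Ising models and phase transitions without local order parameters}, J. Math. Phys., 12 (1971), p.~2259.

\bibitem{DKLP}
{\sc E.~Dennis, A.~Kitaev, A.~Landahl, and J.~Preskill}, {\em Topological quantum memory}, J. Math. Phys., 43 (2002), p.~4452.

\bibitem{TKPS}
{\sc I.~S. Tupitsyn, A.~Kitaev, N.~V. Prokof'ev, and P.~C.~E. Stamp}, {\em Topological multicritical point in the phase diagram of the toric code model and three-dimensional lattice gauge Higgs model}, Phys. Rev. B, 82 (2010), p.~085114.

\bibitem{SPKL}
{\sc C.~Stahl, B.~Placke, V.~Khemani, and Y.~Li}, {\em Slow mixing and emergent one-form symmetries in three-dimensional $\mathbb Z_2$ gauge theory}, 2026, arXiv:2601.06010.

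\bibitem{T26}
{\sc R.~Thorngren}, {\em Perturbatively stable self-correcting classical memory from gauge averaging}, 2026, arXiv:2607.20605.

\bibitem{YK}
{\sc C.~Yin and V.~Khemani}, {\em Fast mixing and thermal phases from strong decay of correlations}, 2026, arXiv:2611.17433.

\bibitem{BDLT}
{\sc S.~Balasubramanian, M.~Davydova, T.-C. Lin, and R.~Thorngren}, {\em A thermally and perturbatively stable classical spin model in two dimensions}, 2026, arXiv:2610.22548.

\bibitem{LMF}
{\sc J.~Liu, D.~Ma, and J.~Fang}, {\em Robust quantum memory in thermal equilibrium}, 2026, arXiv:2611.36879.

\bibitem{MM}
{\sc A.~S. Morris and D.~Malz}, {\em Uniform stability of self-correcting quantum memories}, arXiv:2612.50839.

\bibitem{FXL}
{\sc A.~M. Ferrenberg, J.~Xu, and D.~P. Landau}, {\em Pushing the limits of Monte Carlo simulations for the three-dimensional Ising model}, Phys. Rev. E, 97 (2018), p.~043301.

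\bibitem{MKS}
{\sc R.~Ma, V.~Khemani, and S.~Sang}, {\em Circuit-based characterization of finite-temperature quantum phases and self-correcting quantum memory}, preprint, 2025.

\bibitem{ABF}
{\sc M.~Aizenman, D.~J. Barsky, and R.~Fern\'andez}, {\em The phase transition in a general class of Ising-type models is sharp}, J. Stat. Phys., 47 (1987), p.~343.

\bibitem{DRT}
{\sc H.~Duminil-Copin, A.~Raoufi, and V.~Tassion}, {\em Sharp phase transition for the random-cluster and Potts models via decision trees}, Ann. of Math., 189 (2019), p.~75, arXiv:1705.03104.

\bibitem{EFS}
{\sc S.~Eldridge, M.~P. Forsstr\"om, and B.~Schweinhart}, {\em A cellular representation of the Potts lattice Higgs model}, 2026, arXiv:2602.22199.

\bibitem{ES}
{\sc R.~G. Edwards and A.~D. Sokal}, {\em Generalization of the Fortuin-Kasteleyn-Swendsen-Wang representation and Monte Carlo algorithm}, Phys. Rev. D, 38 (1988), p.~2009.

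\bibitem{GHM}
{\sc H.-O. Georgii, O.~H\"aggstr\"om, and C.~Maes}, {\em The random geometry of equilibrium phases}, in Phase Transitions and Critical Phenomena, vol.~18, Academic Press, 2001, math/9905031.

\bibitem{G06}
{\sc G.~Grimmett}, {\em The Random-Cluster Model}, Springer, 2006.

\bibitem{H60}
{\sc T.~E. Harris}, {\em A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc., 56 (1960), p.~13.

\bibitem{D96}
{\sc R.~L. Dobrushin}, {\em Estimates of semi-invariants for the Ising model at low temperatures}, Amer. Math. Soc. Transl. Ser. 2, 177 (1996), p.~59.

\bibitem{KP}
{\sc R.~Koteck\'y and D.~Preiss}, {\em Cluster expansion for abstract polymer models}, Commun. Math. Phys., 103 (1986), p.~491.

\bibitem{AG}
{\sc M.~Aizenman and G.~Grimmett}, {\em Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys., 63 (1991), p.~817.

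\bibitem{FS}
{\sc E.~Fradkin and S.~H. Shenker}, {\em Phase diagrams of lattice gauge theories with Higgs fields}, Phys. Rev. D, 19 (1979), p.~3682.

\bibitem{BPV}
{\sc C.~Bonati, A.~Pelissetto, and E.~Vicari}, {\em Multicritical point of the three-dimensional $\mathbb Z_2$ gauge Higgs model}, Phys. Rev. B, 105 (2022), p.~165138, arXiv:2112.01824.

\end{thebibliography}

\end{document}
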